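# A short proof of the local lower-tail formula for triangles in sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lintott, Perkins and Yap recently found the asymptotic probability that $G(n,p)$ has exactly $k$ triangles, for $p=o(n^{-2/3})$ and $k$ at most $1-\epsilon$ times the mean. We give a short proof whose only external input is Harris's inequality. We prove one approximate Chen–Stein identity and apply it to two families of test functions. The proof also gives an explicit error term.

## 1. Introduction

Let $X$ be the number of triangles in $G=G(n,p)$, and let $\mu=\mathbb EX=\binom n3p^3$.

**Theorem 1.** *Fix $0<\epsilon<1$ and let $n$ be sufficiently large. Let $0<p\le n^{-2/3}$, let $k$ be an integer with $0\le k\le(1-\epsilon)\mu$, and put $\theta=6k/(n^3p^3)$. Then*
$$
\mathbb P[X=k]=\frac{\mu^ke^{-\mu}}{k!}\exp\left(\frac{(1-\theta)^2}{4}n^4p^5-\frac{(1-\theta)^2(2\theta+7)}{12}n^5p^7+O(n^2p^3)\right),
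$$
*where the implied constant depends only on $\epsilon$.*

For $p=o(n^{-2/3})$ the error term is $o(1)$. So Theorem 1 contains the main theorem of Lintott, Perkins and Yap [7, Theorem 1.1] in its full range.

**Previous results.** Frieze [4] showed that $\mathbb P[X=k]\sim\mu^ke^{-\mu}/k!$ for $p=o(n^{-4/5})$ and $k\le\mu$. For $k=0$, Wormald [10] found the asymptotics when $p=o(n^{-2/3})$. Stark and Wormald [9] extended his result to $p\le n^{-1/2-c}$ for any fixed $c>0$. Mousset, Noever, Panagiotou and Samotij [8] gave a general cumulant expansion for such non-existence probabilities.

For the full range of $k$ and $p$ considered here, the only earlier proof I know is that of [7]. It sums over the possible sets of $k$ triangles, in four stages:

1. It excludes four families of atypical configurations.
2. It applies the cumulant theorem of [8], extended to multi-hypergraphs, to each remaining configuration.
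3. It estimates an exponential moment of the sum of squared degrees of a random configuration.
4. It evaluates a triple sum over the numbers of components of three types.

**What is new.** The asymptotic formula is due to [7]. The contribution here is a proof that needs none of these four stages, together with the error term $O(n^2p^3)$. The case $k=0$ is proved along the way. The separate structural and sampling theorems of [7] are not treated.

A Poisson variable $N$ of mean $\mu$ satisfies $\mathbb E[Nf(N-1)]=\mu\,\mathbb Ef(N)$. Lemma 2 shows that $X$ satisfies this identity with two correction terms, and with an error that remains small in relative terms far into the lower tail. Taking $f(x)=s^x$ gives $\mathbb P[X=0]$. Taking $f$ to be the indicator of a point gives the ratios $\mathbb P[X=j+1]/\mathbb P[X=j]$. Multiplying these proves the theorem.

**Sources of the ideas.** The Poisson identity underlies the Chen–Stein method [3]. Planting a copy of a subgraph is a standard device there [2], as are higher-order expansions in finite differences [1]. Applying Harris's inequality to the derivative of $\mathbb Es^X$ is Janson's idea [6]. Ratios of neighbouring probabilities are estimated recursively in [9, 10], for vectors of cluster counts. The comparison of $\mathbb P[X\le k]$ with $\mathbb P[X=k]$ by a geometric series also appears in [7].

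**Notation.** Throughout, $n$ is large and $0<p\le n^{-2/3}$. Put
$$
a=np^2,\qquad \delta=n^{-1/3},\qquad\text{so that}\qquad a\le\delta,\quad p\le\delta^2,\quad np^3\le\delta^3=1/n .
$$
We identify graphs, including triangles, with their edge sets. For edge sets $A,B\subseteq K_n$, let $I_A$ be the indicator of the event $A\subseteq G$, and let $X_B$ be the number of triangles in $G\setminus B$. For a function $f$ on $\mathbb N=\{0,1,2,\dots\}$, write $\Delta f(x)=f(x+1)-f(x)$.

We use the following classical result.

**Harris's inequality** [5]. *If $U$ is an increasing and $V$ a decreasing real function of the edge set $G$, then $\mathbb E[UV]\le\mathbb EU\cdot\mathbb EV$.*

## 2. An approximate Chen–Stein identity

**Lemma 2.** *Let $f,g:\mathbb N\to\mathbb R$, where $g$ is non-increasing and $|f|\le g$. Then*
$$
\frac1\mu\,\mathbb E[Xf(X-1)]=\mathbb E\Big[f(X)+3a\,\Delta f(X)+\frac{21}{2}a^2\,\Delta^2f(X)\Big]+O\Big(\frac{\mathbb Eg(X)}{n}\Big).
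$$
*The implied constant is absolute, and $Xf(X-1)$ is read as $0$ when $X=0$.*

**Proof.** The case $g\equiv0$ is trivial. Otherwise $\mathbb Eg(X)\ge g(0)\,\mathbb P[X=0]>0$, and we rescale so that $\mathbb Eg(X)=1$.

Below, $h$ is any function with $|h|\le4g$, such as $g$, $f$, $\Delta f$ or $\Delta^2f$. We write $\langle h\rangle=\mathbb Eh(X)$, so that $|\langle h\rangle|\le4$. We first prove a Taylor formula, and then apply it three times.

**A Taylor formula.** Let $B$ be a set of at most $7$ edges. The variable $D=X-X_B$ counts the triangles of $G$ that use an edge of $B$. It is therefore increasing, and $\mathbb ED\le7np^3\le7/n$. Also $|h(X)-h(X_B)|\le8D\,g(X_B)$, and $g(X_B)$ is decreasing. By Harris's inequality,
$$
|\langle h\rangle-\mathbb Eh(X_B)|\le\frac{56}{n}\,\mathbb Eg(X_B).
$$
Using this first for $h=g$, and then for general $h$, gives
$$
\mathbb Eg(X_B)\le2,\qquad \mathbb Eh(X_B)=\langle h\rangle+O(\delta^3).\tag{1}
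$$

For $x,y\in\mathbb N$, Newton's formula with remainder states that
$$
\Big|h(x+y)-\sum_{i=0}^{m-1}\binom yi\Delta^ih(x)\Big|\le\binom ym\sup_{z\ge x}|\Delta^mh(z)| .
$$
(This holds for every function, by induction on $m$ from $h(x+y)=h(x)+\sum_{0\le z<y}\Delta h(x+z)$.) In our case the supremum is at most $2^{m+2}g(x)$.

Let $Y$ be an increasing $\mathbb N$-valued function of $G$. Harris's inequality and (1) give $\mathbb E\big[\binom Ymg(X_B)\big]\le2\,\mathbb E\binom Ym$. Hence, for $m\in\{1,2,3\}$,
$$
\mathbb Eh(X_B+Y)=\langle h\rangle+\sum_{i=1}^{m-1}\mathbb E\Big[\binom Yi\Delta^ih(X_B)\Big]+O\Big(\delta^3+\mathbb E\binom Ym\Big).\tag{2}
$$

**First application ($m=1$).** Let $A$ be triangle-free and disjoint from $B$, with $|A\cup B|\le7$. Conditioning on $A\subseteq G$ gives
$$
\mathbb E[I_A\,h(X_B)]=p^{|A|}\,\mathbb Eh(X_{A\cup B}+Y),\qquad Y=\sum_\tau I_{\tau\setminus A},\tag{3}
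$$
where $\tau$ runs over the triangles of $K_n$ with an edge in $A$ and no edge in $B$. There are $O(n)$ terms with $|\tau\setminus A|=2$, and the remaining $O(1)$ terms have $|\tau\setminus A|=1$. Thus $\mathbb EY=O(a+p)=O(\delta)$, and (2) gives
$$
\mathbb E[I_A\,h(X_B)]=p^{|A|}\big(\langle h\rangle+O(\delta)\big).\tag{4}
$$

**Second application ($m=2$).** Fix a triangle $T\subseteq K_n$. A *cherry* is a path $\{uw,vw\}$ with $uv\in T$ and $w\notin V(T)$. We call $w$ its *tip*.

Take $A$ to be this cherry and $B=T$ in (3). Then
$$
Y=\sum_{x\notin V(T)\cup\{w\}}\big(I_{\{ux,wx\}}+I_{\{vx,wx\}}\big).
$$
Two of these paths share an edge only if they have the same $x$. Therefore
$$
\mathbb EY=2(n-4)p^2=2a+O(\delta^3),\qquad \mathbb E\binom Y2=O(n^2p^4+np^3)=O(\delta^2).
$$
Applying (4) to each path in $Y$, with the five edges of $A\cup T$ as the deleted set, gives
$$
\mathbb E[Y\Delta^2f(X_{A\cup T})]=2a\langle\Delta^2f\rangle+O(\delta^2).
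$$
So (3) and (2), with $h=\Delta f$, show that every cherry $A$ satisfies
$$
\mathbb E[I_A\,\Delta f(X_T)]=p^2\big(\langle\Delta f\rangle+2a\langle\Delta^2f\rangle+O(\delta^2)\big).\tag{5}
$$

**Third application ($m=3$).** Now let $Y=\sum_AI_A$, summed over all $3(n-3)$ cherries. If $T\subseteq G$, then $X-1=X_T+Y$. Since $X_T+Y$ is independent of $I_T$, symmetry gives
$$
\mathbb E[Xf(X-1)]=\binom n3\,\mathbb E[I_Tf(X-1)]=\mu\,\mathbb Ef(X_T+Y).
$$
Cherries with different tips are edge-disjoint, while two or three cherries with the same tip cover three edges. Hence
$$
\begin{aligned}
\mathbb EY&=3(n-3)p^2=3a+O(\delta^3),\\
\mathbb E\binom Y2&=9\binom{n-3}2p^4+3(n-3)p^3=\frac92a^2+O(\delta^3),\\
\mathbb E\binom Y3&=O(n^3p^6+n^2p^5+np^3)=O(\delta^3).
\end{aligned}
$$
Summing (5) over all cherries gives
$$
\mathbb E[Y\Delta f(X_T)]=3a\langle\Delta f\rangle+6a^2\langle\Delta^2f\rangle+O(\delta^3).
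$$
Next, $\binom Y2=\sum I_{A\cup A'}$, summed over unordered pairs of distinct cherries. Each $A\cup A'$ is bipartite, is disjoint from $T$, and has at most four edges. So (4) gives
$$
\mathbb E\Big[\binom Y2\Delta^2f(X_T)\Big]=\frac92a^2\langle\Delta^2f\rangle+O(\delta^3).
$$
Substituting these estimates into (2), with $h=f$ and $B=T$, yields
$$
\mathbb Ef(X_T+Y)=\langle f\rangle+3a\langle\Delta f\rangle+\frac{21}2a^2\langle\Delta^2f\rangle+O(\delta^3).
$$
Since $\delta^3=1/n$, this proves the lemma. ∎

## 3. Proof of Theorem 1

Implied constants may now depend on $\epsilon$, but on nothing else. Write $P_j=\mathbb P[X=j]$, so that $P_j=0$ for $j<0$. Define
$$
\Phi(t)=\frac32a(1-t)^2-\frac12a^2(1-t)^2(2t+7).
$$
It suffices to prove that
$$
\log\frac{k!\,P_k}{\mu^k}=-\mu+\mu\,\Phi(k/\mu)+O(\mu/n).\tag{6}
$$
Indeed, the two main terms in the exponent of Theorem 1 add up to $\frac16n^3p^3\,\Phi(\theta)$. We have $\frac16n^3p^3=\mu+O(\mu/n)$ and $\theta=k/\mu+O(1/n)$, and $\Phi,\Phi'=O(1)$ on $[0,1]$. So this sum equals $\mu\,\Phi(k/\mu)+O(\mu/n)$. Finally, $\mu/n\le n^2p^3$.

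### Step 1: the case $k=0$

Let $Z(s)=\mathbb Es^X$. For $0<s\le1$, Lemma 2 with $f(x)=g(x)=s^x$ gives
$$
\frac{Z'(s)}{Z(s)}=\mu\Big(1-3a(1-s)+\frac{21}2a^2(1-s)^2+O(1/n)\Big).
$$
Integrate over $[0,1]$, using $Z(0)=P_0>0$ and $Z(1)=1$. The result is
$$
\log P_0=-\mu\Big(1-\frac32a+\frac72a^2\Big)+O(\mu/n)=-\mu+\mu\,\Phi(0)+O(\mu/n).\tag{7}
$$
This is (6) for $k=0$.

From now on let $k\ge1$. Then $\mu\ge1$, so $np\ge1$, and
$$
a/\mu=O\big(1/(n^2p)\big)=O(\delta^3).\tag{8}
$$

### Step 2: a recurrence

Lemma 2 with $f(x)=\mathbf 1\{x=j\}$ and $g(x)=\mathbf 1\{x\le j\}$ gives
$$
\frac{j+1}{\mu}P_{j+1}=P_j-3a(P_j-P_{j-1})+\frac{21}2a^2(P_j-2P_{j-1}+P_{j-2})+O\big(\delta^3\,\mathbb P[X\le j]\big).
$$
We claim that, for $0\le j\le k$,
$$
P_j>0\qquad\text{and}\qquad r_j:=P_{j-1}/P_j\le1-\epsilon/2 .
$$
This holds for $j=0$, where $r_0=0$. Suppose that it holds up to some $j<k$. Summing a geometric series gives $\mathbb P[X\le j]\le2P_j/\epsilon$. Dividing the recurrence by $P_j$, and setting $r_{-1}=0$, we obtain
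$$
q_j:=\frac{(j+1)P_{j+1}}{\mu P_j}=1-3a(1-r_j)+\frac{21}2a^2(1-2r_j+r_jr_{j-1})+O(\delta^3).\tag{9}
$$
In particular $q_j=1+O(\delta)$, with a constant independent of $j$. So for large $n$ we have $P_{j+1}>0$ and
$$
r_{j+1}=\frac{j+1}{\mu\,q_j}\le(1-\epsilon)(1+O(\delta))\le1-\epsilon/2 .
$$
This proves the claim, and shows that (9) holds for all $0\le j<k$.

### Step 3: solving the recurrence

Put $t_j=j/\mu\in[0,1]$. Then $r_0=t_0=0$, and $r_j=t_j/q_{j-1}$ for $j\ge1$. The following estimates are uniform over $0\le j<k$.

Since every $q_j$ is $1+O(\delta)$, we have $r_j=t_j+O(\delta)$. Substituting this into (9) gives
$$
q_j=1-3a(1-t_j)+O(\delta^2).
$$
By (8), $at_{j-1}=at_j+O(\delta^3)$. So the estimate for $r_j$ improves to
$$
r_j=t_j+3at_j(1-t_j)+O(\delta^2).
$$
Substitute this into (9), together with $r_{j-1}=t_j+O(\delta+1/\mu)$. Using (8) again, we get
$$
q_j=1-3a(1-t_j)+9a^2t_j(1-t_j)+\frac{21}2a^2(1-t_j)^2+O(\delta^3).
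$$
Taking logarithms,
$$
\log q_j=-3a(1-t_j)+3a^2(1-t_j)(t_j+2)+O(\delta^3)=\Phi'(t_j)+O(1/n).
$$
Since $\Phi''=O(a)$ on $[0,1]$, we have $\Phi'(t_j)=\mu\big(\Phi(t_{j+1})-\Phi(t_j)\big)+O(a/\mu)$. This error is $O(1/n)$ by (8). The sum over $j$ now telescopes:
$$
\log\frac{k!\,P_k}{\mu^kP_0}=\sum_{j=0}^{k-1}\log q_j=\mu\,\Phi(k/\mu)-\mu\,\Phi(0)+O(k/n).
$$
Adding (7), and using $k\le\mu$, gives (6). This proves Theorem 1. ∎
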